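\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\def\af{\mathfrak{a}}
\def\bfr{\mathfrak{b}}
\def\ef{\mathfrak{e}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\kf{\mathfrak{k}}
\def\lf{\mathfrak{l}}
\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}
\def\qf{\mathfrak{q}}
\def\sf{\mathfrak{s}}
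\def\uf{\mathfrak{u}}
\def\zf{\mathfrak{z}}
\def\Oc{\mathcal{O}}
\def\nc{\mathrm{nc}}

\begin{document}
\title{Polar decomposition of real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous space $G/H$ of a real reductive group is real spherical if a
minimal parabolic subgroup has an open orbit on it. We prove that every such
space has a polar decomposition $G=KAH$, with no further assumption on the
closed subgroup $H$, and with $A$ of the smallest possible dimension. For
algebraic $H$ we prove the converse, so that polar type and spherical type
are the same property. We also show that the compact set in the decomposition
of Knop, Kr\"otz, Sayag and Schlichtkrull can be replaced by $K$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a real reductive group with maximal compact subgroup $K$ and Cartan
decomposition $\gf=\kf\oplus\sf$, and let $H\subset G$ be a closed subgroup.
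The space $Z=G/H$ is of {\it polar type} if
\begin{equation}\label{polar}
G=K\exp(\bfr)H
\end{equation}
for an abelian subspace $\bfr\subset\sf$. It is {\it real spherical} if a
minimal parabolic subgroup has an open orbit on it. In this paper we show
that these two properties are equivalent for every algebraic subgroup $H$.

For symmetric spaces, (\ref{polar}) goes back to Cartan and
Flensted-Jensen \cite{FJ}. Danielsen, Kr\"otz and Schlichtkrull \cite{DKS}
studied it for the triple spaces $G_0^3/\diag(G_0)$ with $G_0=\SO_e(n,1)$,
and remarked that the two properties seem to be closely connected. Other
examples are treated in \cite{KSS} and \cite{Sasaki}.

Two general results have since been obtained. For algebraic real spherical
spaces, Knop, Kr\"otz, Sayag and Schlichtkrull \cite{KKSS} proved the
following substitute for (\ref{polar}):
\begin{equation}\label{weak}
G=\Omega\exp(\af_Z^-)FH.
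\end{equation}
Here $\Omega$ is compact, $F$ is finite, and $\af_Z^-$ is the compression
cone of $Z$. Later Tanaka \cite{Tanaka} proved (\ref{polar}) itself for real
spherical spaces with $H$ reductive.

In Theorem \ref{thm polar} we prove (\ref{polar}) for all real spherical
spaces. The subgroup $H$ need be neither reductive nor algebraic, and no
classification is used. The subspace $\bfr$ that we construct has dimension
equal to the real rank of $Z$, and we show that this is optimal.

In Theorem \ref{thm converse} we prove the converse for algebraic $H$. In
fact any decomposition of the shape (\ref{weak}) forces $Z$ to be real
spherical, so this is a converse to the theorems of both \cite{KKSS} and
\cite{Tanaka}. In Theorem \ref{thm cone} we show that (\ref{weak}) holds
with $\Omega=K$, and with one element of $F$ for each open orbit.

The existence proof consists in maximizing a semi-invariant function along
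the $K$-orbits. Its logarithmic derivative is the map that underlies the
local structure theorem of Brion, Luna and Vust \cite{BLV}, in the form
given by Knop \cite{Knop} and by Knop, Kr\"otz and Schlichtkrull \cite{KKS}.
Taking an extremum along an orbit is a classical device, see \cite{Hunt} and
\cite{KN}. What we observe is that the critical points lie on the slice of
the local structure theorem, so that this slice meets every $K$-orbit. The
proof of the converse adapts a degeneration argument of Akhiezer \cite{Ak}.

The last two sections concern reductive $H$. We give a criterion for a
prescribed $\bfr$ to satisfy (\ref{polar}), which accounts for the
condition found in \cite{DKS}, and we derive the infinitesimal
decomposition introduced there. We do not describe all the subspaces $\bfr$
for a general space, nor the non-uniqueness of the middle factor.

\section{Notation}

Throughout, $G$ is an open subgroup of the group of real points of a
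connected reductive algebraic group $G_\C$ defined over $\R$. We fix an
arbitrary Cartan involution $\theta$, with $K=G^\theta$ and
$\gf=\kf\oplus\sf$. Let $\kappa$ be an invariant symmetric form on $\gf$,
negative definite on $\kf$ and positive definite on $\sf$, with
$\kf\perp\sf$. A superscript $0$ denotes the identity component, and
$\gf_\nc$ is the sum of the non-compact simple ideals of $\gf$.

A maximal abelian subspace $\af\subset\sf$ and a positive system of roots
determine a minimal parabolic subgroup $P=MAN$, and all minimal parabolic
subgroups arise in this way. We have $G=PK$ and $\pf^\perp=\nf$.

Let $H\subset G$ be closed. We call it {\it algebraic} if it is open in
$G\cap H_\C$ for an algebraic subgroup $H_\C$ defined over $\R$. A double
coset $PgH$ is open if and only if $\pf+\Ad(g)\hf=\gf$. When $Z=G/H$ is real
spherical we choose $P$ with $PH$ open and put
\begin{equation}\label{rank}
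r=\codim(\mf+\nf+\hf).
\end{equation}
Equivalently, $r$ is the codimension in $\af$ of the projection of
$\pf\cap\hf$ along $\mf+\nf$. For algebraic $H$ this is the {\it real rank}
of $Z$ defined in \cite{KKS}, and we use that name in general.

\section{Polar decomposition}

\begin{theorem}\label{thm polar}
Let $H\subset G$ be a closed subgroup such that $G/H$ is real spherical,
of real rank $r$. Then there is an abelian subspace $\bfr\subset\sf$ of
dimension $r$ such that
$$G=K\exp(\bfr)H.$$
No subspace of dimension less than $r$ has this property.
\end{theorem}

The proof uses functions of the following kind.

\begin{definition}
A {\it barrier} is a smooth function $f:G\to[0,\infty)$ such that
\begin{enumerate}
\item[(i)] there are $\lambda\in\af^*$ and a character
$\chi:H\to\R_{>0}$ with
$$f(man\,g\,h)=a^\lambda f(g)\chi(h)\qquad(man\in P,\ g\in G,\ h\in H),$$
\item[(ii)] $f(e)>0$, and $f(g)=0$ whenever $PgH$ is not open.
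\end{enumerate}
\end{definition}

Given a barrier, let $T\in\af$ be defined by $\kappa(T,\cdot)=\lambda$ on
$\af$, and let $L=Z_G(T)$. For $g$ with $f(g)>0$ we define $\mu(g)\in\gf$ by
$$\kappa(\mu(g),Y)=\frac{d}{ds}\Big|_{s=0}\log f(\exp(sY)g)
\qquad(Y\in\gf).$$
It follows from (i) that
\begin{equation}\label{equivariance}
\mu(pgh)=\Ad(p)\mu(g)\qquad(p\in P,\ h\in H).
\end{equation}
It also follows that $\mu(g)-T$ is orthogonal to $\pf$, so that
\begin{equation}\label{T+n}
\mu(g)\in T+\nf.
\end{equation}

\begin{lemma}\label{maximum}
Let $f$ be a barrier.
\begin{enumerate}
\item If $f(g)>0$ and the function $k\mapsto f(kg)$ on $K$ has a local
maximum at $e$, then $\mu(g)=T$.
\item Let $\Oc=PxH$ with $f(x)>0$. For every $g\in G$ there is $k\in K$ with
$kg\in\Oc$ and $\mu(kg)=T$.
\item If $\mu(e)=T$, then $G=KLH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assumption gives $\mu(g)\in\kf^\perp=\sf$. By (\ref{T+n}),
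$\mu(g)-T$ belongs to $\nf\cap\sf=\{0\}$.

(2) The set $\Oc$ is open by (ii), and it meets $Kg$ because $G=PK$. The
double coset of a boundary point of $\Oc$ cannot be open. Hence $f$ is
positive on $\Oc$ and zero on its boundary. The maximum of $f$ on the
compact set $Kg\cap\overline\Oc$ is therefore attained at a point
$kg\in\Oc$. This is a local maximum on $Kg$, and (1) applies.

(3) Let $g\in G$. By (2) we can write $kg=ph$ with $k\in K$, $p\in P$,
$h\in H$ and $\mu(kg)=T$. Then $\Ad(p)T=T$ by (\ref{equivariance}), so
$p\in L$.
\end{proof}

We call $f$ {\it normalized} if $\mu(e)=T$. This can always be arranged.
Indeed, by (2) there is $k\in K\cap PH$ with $\mu(k)=T$, and we replace
$\af$, $P$ and $f$ by $\Ad(k^{-1})\af$, $k^{-1}Pk$ and $g\mapsto f(kg)$.
Since $k\in PH$, the number (\ref{rank}) does not change.

Next we construct a barrier for which $L$ is a proper subgroup.

\begin{lemma}\label{existence}
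Assume that $G$ is connected, $PH$ is open, and $\gf_\nc\not\subset\hf$.
Then there is a barrier $f$ such that
\begin{enumerate}
\item $-T$ is dominant, so that $\qf=\lf+\nf$ is a parabolic subalgebra,
\item $f$ is an eigenfunction for left translation by the connected
subgroup with Lie algebra $\qf$,
\item $\lf\neq\gf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim\hf$ and $V=\bigwedge^d\gf$, and let $v\in V$ span
$\bigwedge^d\hf$. The functions
$$\phi(g)=\eta(gv),\qquad\eta\in V^*,$$
form a finite dimensional $G$-module $E$ under left translation. They
satisfy $\phi(gh)=\phi(g)\det(\Ad(h)|_\hf)$ for $h\in H$. Let
$E_0\subset E$ consist of the functions that vanish on all non-open double
cosets $PgH$. This is a $P$-submodule.

We claim that $E_0\neq\{0\}$. Choose a subspace $\pf'\subset\pf$ with
$\gf=\hf\oplus\pf'$, and let $v'$ span its top exterior power. The function
$g\mapsto gv\wedge v'$, with values in the top exterior power of $\gf$, is
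non-zero at $e$ and vanishes whenever $\pf+\Ad(g)\hf\neq\gf$. This proves
the claim.

By Engel's theorem the space $E_0^N$ of $N$-fixed vectors is non-zero. Let
$\omega$ be a weight of $\af$ in it, necessarily dominant. Choose a basis
$\phi_1,\dots,\phi_m$ of this weight space of $E_0^N$, orthonormal for an
$M$-invariant inner product, and put
$$f_\omega=\phi_1^2+\dots+\phi_m^2.$$
Then (i) holds with $\lambda=-2\omega$. As $f_\omega$ is analytic and
non-zero, it does not vanish identically on the open set $PH$, and hence
$f_\omega(e)>0$. Thus $f_\omega$ is a barrier which satisfies (1).

Let $\alpha$ be a positive root orthogonal to $\omega$, and let
$0\neq Y\in\gf^{-\alpha}$. For the copy of $\mathfrak{sl}(2,\R)$ generated by
$Y$ and $\theta Y$, each $\phi_i$ is a highest weight vector of weight zero.
Hence $Y$ annihilates $\phi_i$. These root spaces together with $\pf$ span
$\qf$, so (2) holds.

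Suppose that (3) fails for every choice of $\omega$. By (2), $f_\omega$ is
then an eigenfunction for all of $G$, and so it has no zeros. Hence all
double cosets are open and $E_0=E$. By the preceding paragraph all root
spaces annihilate $E^N$, and therefore so does the ideal $\gf_\nc$ which they
generate. Since $E^N$ generates $E$, it follows that $\gf_\nc$ annihilates
$E$. Thus $\gf_\nc v=0$, which gives $[\gf_\nc,\hf]\subset\hf$.

Now let $\gf_1$ be a non-compact simple ideal of $\gf$. Then $\hf\cap\gf_1$
is an ideal of $\gf_1$ that contains $[\gf_1,\hf]$. If it were zero, $\hf$
would project to zero in $\gf_1$, which is impossible because $\pf+\hf=\gf$.
Hence $\gf_1\subset\hf$. This contradicts $\gf_\nc\not\subset\hf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm polar}]
We prove by induction on $\dim G$ that $\bfr$ exists and that
\begin{equation}\label{codim}
\codim(\kf+\Ad(g)\hf)\ge r\qquad(g\in G).
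\end{equation}
The optimality follows from (\ref{codim}). Indeed, if $\bfr'$ is a subspace
of dimension less than $r$, then the map $(k,X,h)\mapsto k\exp(X)h$ on
$K\times\bfr'\times H$ is nowhere submersive, and its image has measure zero.

Since $G=KG^0$, we may assume that $G$ and $H$ are connected.

Assume first that $\gf_\nc\subset\hf$. Let $\zf$ be the intersection of $\sf$
with the center of $\gf$, and let $\gf'=\kf+\gf_\nc$. Then
$G=G'\times\exp\zf$, where $G'=KG_\nc$ has Lie algebra $\gf'$. For all
$g\in G$ we have
$$\mf+\nf+\hf=\gf'+\hf=\kf+\Ad(g)\hf,$$
which gives (\ref{codim}). Let $\bfr\subset\zf$ be a complement to
$\gf'+\hf$ in $\gf$. Then $\dim\bfr=r$ and $G=G'\exp(\bfr)H$. As $\exp\bfr$ is
central and $G_\nc\subset H$, this equals $K\exp(\bfr)H$.

Assume now that $\gf_\nc\not\subset\hf$. Take $f$ as in
Lemma \ref{existence} and normalize it. Since $L=(K\cap L)L^0$,
Lemma \ref{maximum} gives
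\begin{equation}\label{KLH}
G=KL^0H.
\end{equation}
By Lemma \ref{existence} (2), the identity (\ref{equivariance}) also holds
for $p\in\exp\qf$. For $Y\in\qf\cap\hf$ we thus have
$$\Ad(\exp sY)T=\mu(\exp sY)=\mu(e)=T\qquad(s\in\R).$$
Therefore
\begin{equation}\label{qh}
\qf\cap\hf=\lf\cap\hf.
\end{equation}

Write $Y\in\lf$ as $Y_1+Y_2$ with $Y_1\in\pf$ and $Y_2\in\hf$. Then
$Y_2\in\qf\cap\hf$, so both summands belong to $\lf$. Hence
$$\lf=(\pf\cap\lf)+(\hf\cap\lf),$$
and $L^0/(L^0\cap H)$ is real spherical. Its real rank is $r$, because
$\af\subset\lf$, and $\pf\cap\hf\subset\lf$ by (\ref{qh}). The group $L^0$ is
$\theta$-stable, of the type considered, and of smaller dimension than $G$. By
induction there is an abelian subspace $\bfr\subset\sf\cap\lf$ of dimension
$r$ with
$$L^0=(K\cap L^0)\exp(\bfr)(L^0\cap H).$$
Inserting this in (\ref{KLH}) we obtain $G=K\exp(\bfr)H$.

By (\ref{KLH}) it suffices to verify (\ref{codim}) for $g\in L^0$. Let $\uf$
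be the nilradical of $\qf$. Then $\kf\cap\lf$ has codimension $\dim\uf$ in
$\kf$. By (\ref{qh}) and $\qf+\hf=\gf$, the same is true of $\hf\cap\lf$ in
$\hf$. Hence
$$\dim(\kf+\Ad(g)\hf)\le
\dim\big(\kf\cap\lf+\Ad(g)(\hf\cap\lf)\big)+2\dim\uf.$$
By induction the right side is at most $\dim\lf-r+2\dim\uf=\dim\gf-r$.
\end{proof}

\section{Polar type and spherical type}

\begin{theorem}\label{thm converse}
Let $H\subset G$ be algebraic. The following are equivalent.
\begin{enumerate}
\item $G/H$ is real spherical.
\item $G/H$ is of polar type.
\item $G=\Omega AFH$ for a compact set $\Omega\subset G$ and a finite set
$F\subset G$.
\end{enumerate}
\end{theorem}

We prepare with a lemma from invariant theory.

\begin{lemma}\label{pair}
Let $H$ be algebraic and assume that $G/H$ is not real spherical. Then there
are linearly independent regular functions $\phi_1,\phi_2$ on $G_\C$ that
transform by one and the same character under left translation by $P_\C$ and
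right translation by $H_\C^0$.
\end{lemma}

\begin{proof}
As $G$ is Zariski dense in $G_\C$, the group $P_\C\times H_\C^0$ has no open
orbit in $G_\C$. By Rosenlicht's theorem it has a non-constant invariant
rational function. We pull this function back to a finite cover of $G_\C$
which is the product of a torus and a simply connected semisimple group. The
cover has a factorial coordinate ring. Hence the function is a quotient of two
regular semi-invariants of the same weight (see \cite{PV}, Thms.~2.3 and 3.3).
The kernel of the covering lies in the connected preimage of $P_\C$, so it
acts on both by a character. Their $m$-th powers, where $m$ is the degree of
the covering, descend to $G_\C$ and have a non-constant quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
(1)$\Rightarrow$(2) is contained in Theorem \ref{thm polar}.

(2)$\Rightarrow$(3). We have $\exp\bfr\subset k^{-1}Ak$ for some $k\in K$, and
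hence $G=KAkH$.

(3)$\Rightarrow$(1). Since $H/H^0$ is finite, we can enlarge $F$ so that
$G=\Omega AFH^0$. Suppose that (1) fails, and let $\phi_1,\phi_2$ be as in
Lemma \ref{pair}. Let $V$ be the finite dimensional $G_\C$-module spanned by
their right translates, and let $\eta\in V^*$ be evaluation at $e$. Then
$\phi_i(g)=\eta(g\phi_i)$.

The vector $\eta$ is a $\pf$-eigenvector and generates $V^*$. Hence
$V^*=U(\theta\nf_\C)\eta$. It follows that $V$ has an $\af$-weight $\omega$ of
multiplicity one, with a weight vector $u$ such that $\eta(u)=1$. All other
weights are obtained from $\omega$ by adding positive roots, and $\eta$
vanishes on their weight spaces. Fix $X\in\af$ with $\alpha(X)<0$ for all
positive roots $\alpha$. Then
\begin{equation}\label{limit}
\lim_{s\to\infty}e^{-s\omega(X)}\exp(sX)y=\eta(y)u\qquad(y\in V).
\end{equation}

Let $G$ act on the first factor of $V\otimes\C^2$, and put
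$$w=\phi_1\otimes e_1+\phi_2\otimes e_2.$$
The point $[w]$ in the projective space of $V\otimes\C^2$ is fixed by $H^0$.
Let $g\in G$ be such that $c(g)=(\phi_1(g),\phi_2(g))\in\C^2$ is non-zero. By
(\ref{limit}),
$$\exp(nX)g[w]\to[u\otimes c(g)]\qquad(n\to\infty).$$
Write $\exp(nX)g\in b_na_nx_nH^0$ with $b_n\in\Omega$, $a_n\in A$ and
$x_n\in F$. Along a subsequence, $b_n\to b$ and $x_n=x$ is constant, and then
$$a_nx[w]\to[b^{-1}u\otimes c(g)].$$

Let $w_{x,\nu}$ denote the non-zero $\af$-weight components of $xw$. Their
span contains all the vectors $a_nxw$, and hence also $b^{-1}u\otimes c(g)$.
Taking a non-zero weight component of the latter vector, we find that
$$w_{x,\nu}\in V\otimes c(g)$$
for some $\nu$. This relation determines the line $\C c(g)$ from $w_{x,\nu}$.
As there are only finitely many pairs $(x,\nu)$, only finitely many lines
$\C c(g)$ occur.

Thus $G$ is covered by the zero sets of finitely many non-trivial linear
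combinations of $\phi_1$ and $\phi_2$. This is impossible, since $G$ is
Zariski dense in the irreducible variety $G_\C$.
\end{proof}

\begin{rmk}
Let $G_0$ be non-compact simple. By a theorem of Kobayashi (see \cite{Ko},
Example 6.6), its triple space is real spherical if and only if $G_0$ is
locally isomorphic to some $\SO_e(n,1)$. Up to local isomorphism, the groups
in \cite{DKS} are therefore the only non-compact simple groups whose triple
spaces are of polar type.
\end{rmk}

\section{The compression cone}

In this section $H=G\cap H_\C$ is algebraic and $PH$ is open. We first recall
three facts from \cite{KKSS}, Sects.~2, 3 and 5. See also the summary in
\cite{KKSS2}, Sect.~2.1.

(a) There is an irreducible rational real $G$-module $V$, with an
$H$-eigenvector $v\in V$ and a $P$-eigenvector $\eta\in V^*$, such that
$\eta(gv)$ is non-zero for $g\in G_\C$ exactly when $g\in P_\C H_\C^0$. The
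intersection of this set with $G$ is the union of the open double cosets
$\Oc_1,\dots,\Oc_m$ in $P\backslash G/H$, which are finite in number.

It follows that $f(g)=\eta(gv)^2$ is a barrier. We normalize it, and from now
on $P=MAN$ refers to this normalization.

(b) The group $L=Z_G(T)$ is the Levi subgroup of the local structure theorem.
In particular $\lf_\nc\subset\hf$, and hence $\nf\cap\lf\subset\hf$.

(c) Define $\omega\in\af^*$ by $\eta(ay)=a^\omega\eta(y)$, and let $\Lambda$
be the set of $\nu\in\af^*$ for which $v$ has a non-zero component of weight
$\omega+\nu$. The non-zero elements of $\Lambda$ are sums of positive roots.
The {\it compression cone}, which is usually taken modulo $\af\cap\hf$, is
$$\af_Z^-=\{X\in\af\mid \nu(X)\le0\text{ for all }\nu\in\Lambda\}.$$

\begin{theorem}\label{thm cone}
There is a set $F$, consisting of one element from each of the open double
cosets $\Oc_1,\dots,\Oc_m$, such that
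$$G=K\exp(\af_Z^-)FH.$$
\end{theorem}

\begin{proof}
By Lemma \ref{maximum} (2) we can choose $y_j\in\Oc_j$ with $\mu(y_j)=T$.
Write $y_j=p_jh_j$ with $p_j\in P_\C$ and $h_j\in H_\C^0$. The map $\mu$
extends holomorphically to $P_\C H_\C^0$, and (\ref{equivariance}) remains
valid there. Hence $p_j$ centralizes $T$. It is therefore the product of an
element $c_j\in G_\C$ that centralizes $\af$ and an element of
$\exp(\nf\cap\lf)_\C$. By (b) we obtain $y_j\in c_jH_\C^0$.

This has two consequences. First, $y_jv$ is a non-zero multiple of $c_jv$, so
its weights are exactly the $\omega+\nu$ with $\nu\in\Lambda$. Second,
$\nf\cap\lf\subset\Ad(y_j)\hf$, since $c_j$ normalizes $(\nf\cap\lf)_\C$.

Now let $g\in G$, and choose $k\in K$ so that $f(kg)$ is maximal on all of
$Kg$. The maximum is positive, so $kg\in\Oc_j$ for some $j$, and $\mu(kg)=T$
by Lemma \ref{maximum} (1). By (\ref{equivariance}),
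$$kg\in(P\cap L)y_jH=MA(N\cap L)y_jH=MAy_jH.$$
Thus $g\in Kay_jH$ for some $a\in A$ such that $f$ attains its maximum on
$Kay_j$ at $ay_j$. In other words,
\begin{equation}\label{max}
\max_{k'\in K}|\eta(k'ay_jv)|=|\eta(ay_jv)|=a^\omega|\eta(y_jv)|.
\end{equation}

The expression $\max_{k'}|\eta(k'y)|$ defines a norm on $V$. Indeed, if it
vanishes then $\eta(Gy)=\eta(PKy)=\{0\}$, and $y=0$ by irreducibility. With
respect to this norm the projections onto the weight spaces are bounded. We
apply them to $ay_jv$ and obtain from (\ref{max}) that
$$a^\nu\le C\qquad(\nu\in\Lambda),$$
with $C$ independent of $g$.

By (c) there is $X_0$ in the positive chamber with $\nu(X_0)\ge\log C$ for all
non-zero $\nu\in\Lambda$. Then $\log a-X_0\in\af_Z^-$, and the theorem holds
with $F=\{\exp(X_0)y_j\mid j=1,\dots,m\}$.
\end{proof}

\section{A criterion for reductive subgroups}

In the remaining two sections we assume that $H$ is $\theta$-stable with
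finitely many components, so that $H=\exp(\sf\cap\hf)(K\cap H)$. For
$T\in\sf$ let $\qf_T$ be the parabolic subalgebra spanned by the eigenspaces
of $\ad T$ with non-negative eigenvalues.

\begin{theorem}\label{thm criterion}
Let $T\in\sf$ be orthogonal to $\hf$, and assume $\qf_T+\hf=\gf$. Then
$G=KZ_G(T)H$. In particular, if $T$ is regular, then $G=KAH$ holds for the
maximal abelian subspace $\af\subset\sf$ that contains $T$.
\end{theorem}

\begin{proof}
Choose $\af$ and $P$ so that $T\in\af$ is dominant. Put $L=Z_G(T)$ and
$$\beta(nak)=\kappa(T,\log a)\qquad(n\in N,\ a\in A,\ k\in K).$$
On $G/K$ the function $-\beta$ is $\|T\|$ times a Busemann function, and we
use the standard properties of these (see \cite{Eb}). It is Lipschitz and
convex. Its Hessian at $eK$ is
$Y\mapsto\sum_{\alpha>0}\alpha(T)\|Y_\alpha\|^2$, where $Y_\alpha$ is the
component of $Y\in\sf$ in $\gf^\alpha+\gf^{-\alpha}$. Moreover
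$\beta(\exp(Y)g)=\kappa(T,Y)+\beta(g)$ for $Y\in\sf\cap\lf$.

Fix $g\in G$. We claim that $\beta$ attains a maximum on $Hg$. Let $\ef$ be the
orthogonal complement of $\sf\cap\hf\cap\lf$ in $\sf\cap\hf$. By Mostow's
decomposition \cite{Mostow},
$$H=\exp(\sf\cap\hf\cap\lf)\exp(\ef)(K\cap H).$$
The first factor leaves $\beta$ invariant, since $T\perp\hf$. For a unit vector
$Y\in\ef$, the function $s\mapsto\beta(\exp sY)$ is concave. At $s=0$ it
vanishes together with its derivative $\kappa(T,Y)$, and its second derivative
is negative because $Y\notin\lf$. Hence there is $c>0$ such that
$\beta(\exp Y)\le-c\|Y\|$ for all $Y\in\ef$ with $\|Y\|\ge1$. As $\beta$ is
Lipschitz, $\beta(\exp(Y)kg)\to-\infty$ for $Y\to\infty$ in $\ef$, uniformly
in $k\in K\cap H$. The claim follows.

Let the maximum be attained at $hg=nak$. For $Y\in\hf$ we then have
$$0=\frac{d}{ds}\Big|_{s=0}\beta(\exp(sY)nak)=\kappa(\Ad(n)T,Y).$$
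Thus $\Ad(n)T-T$ is orthogonal to $\hf$. It also belongs to the nilradical
of $\qf_T$, which is $\qf_T^\perp$. Since $\qf_T+\hf=\gf$, it is zero. Hence
$n\in L$ and $g\in HLK$. Taking inverses we obtain $G=KLH$. For regular $T$ we
have $L=MA$.
\end{proof}

\begin{rmk}
For the triple space of $G_0=\SO_e(n,1)$ it is shown in \cite{DKS}, Thm.~3.2,
that $\af=\af_1\times\af_2\times\af_3$ satisfies $G=KAH$ exactly when
$\dim(\af_1+\af_2+\af_3)=2$. Theorem \ref{thm criterion} explains why this
condition is sufficient.

We use the same form on the three factors, so that $T=(T_1,T_2,T_3)$ is
orthogonal to $\hf$ exactly when $T_1+T_2+T_3=0$. If the three lines are
distinct and coplanar, then $\af$ contains such an element with all
$T_j\neq0$. It is regular, and the three factors of $\qf_T$ are distinct.
Hence $\qf_T+\hf=\gf$ by \cite{DKS}, Prop.~6.1, and the theorem applies.

If $\af_1=\af_2\neq\af_3$, choose non-zero $T_j\in\af_j$ and apply the
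theorem twice. First use $T=(T_1,-T_1,0)$. Then, in $Z_G(T)$, use
$(-T_3',0,T_3)$, where $T_3'$ is the orthogonal projection of $T_3$ to $\af_1$.
\end{rmk}

\section{Infinitesimal polar decomposition}

Following \cite{DKS}, Sect.~7, we call $G/H$ {\it infinitesimally polar} if
\begin{equation}\label{IP}
\sf=\Ad(K\cap H)\bfr+\sf\cap\hf
\end{equation}
for an abelian subspace $\bfr\subset\sf$.

\begin{prop}\label{prop IP}
If $\bfr\subset\sf$ is abelian and $G=K\exp(\bfr)H$, then {\rm(\ref{IP})}
holds with the same $\bfr$.
\end{prop}

\begin{proof}
After replacing $\bfr$ by a complement of $\bfr\cap\hf$, we may assume
$\bfr\cap\hf=\{0\}$. Let $o=eK\in G/K$ and $Y\in\sf$. Since
$G=H\exp(\bfr)K$, we can write
$$\exp(Y/n)o=\exp(U_n)k_n\exp(X_n)o$$
with $U_n\in\sf\cap\hf$, $k_n\in K\cap H$ and $X_n\in\bfr$.

The exponential map $\sf\to G/K$ does not decrease distances, and it maps
$\sf\cap\hf$ onto $Ho$. Hence
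$$\operatorname{dist}(X_n,\sf\cap\hf)\le
\operatorname{dist}(\exp(X_n)o,Ho)\le\|Y\|/n.$$
As $\bfr\cap\hf=\{0\}$, this gives $X_n=O(1/n)$. The triangle inequality then
gives $U_n=O(1/n)$. It follows that
$$Y=nU_n+\Ad(k_n)(nX_n)+O(1/n).$$
We obtain (\ref{IP}) by passing to a subsequence along which $nU_n$, $k_n$ and
$nX_n$ converge.
\end{proof}

Together with Theorem \ref{thm polar} this gives the following.

\begin{cor}
If $H$ is as above and $G/H$ is real spherical, then $G/H$ is infinitesimally
polar, with a subspace $\bfr$ whose dimension is the real rank of $G/H$.
\end{cor}

\begin{thebibliography}{18}

\bibitem{Ak} D. N. Akhiezer, {\it Actions with a finite number of orbits},
Funct. Anal. Appl. {\bf 19} (1985), 1--4.

\bibitem{BLV} M. Brion, D. Luna and Th. Vust, {\it Espaces homog\`enes
sph\'eriques}, Invent. Math. {\bf 84} (1986), 617--632.

\bibitem{DKS} T. Danielsen, B. Kr\"otz and H. Schlichtkrull,
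{\it Decomposition theorems for triple spaces}, arXiv:1301.0489.

\bibitem{Eb} P. Eberlein, {\it Geometry of nonpositively curved manifolds},
University of Chicago Press, 1996.

\bibitem{FJ} M. Flensted-Jensen, {\it Spherical functions on a real semisimple
Lie group. A method of reduction to the complex case}, J. Funct. Anal.
{\bf 30} (1978), 106--146.

\bibitem{Hunt} G. A. Hunt, {\it A theorem of Elie Cartan}, Proc. Amer. Math.
Soc. {\bf 7} (1956), 307--308.

\bibitem{KN} G. Kempf and L. Ness, {\it The length of vectors in
representation spaces}, Lecture Notes in Math. {\bf 732}, Springer, 1979,
233--243.

\bibitem{Knop} F. Knop, {\it The asymptotic behavior of invariant collective
motion}, Invent. Math. {\bf 116} (1994), 309--328.

\bibitem{KKSS} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull, {\it Simple
compactifications and polar decomposition of homogeneous real spherical
spaces}, Selecta Math. {\bf 21} (2015), 1071--1097; arXiv:1402.3467.

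\bibitem{KKSS2} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull, {\it Volume
growth, temperedness and integrability of matrix coefficients on a real
spherical space}, J. Funct. Anal. {\bf 271} (2016), 12--36; arXiv:1407.8006.

\bibitem{KKS} F. Knop, B. Kr\"otz and H. Schlichtkrull, {\it The local
structure theorem for real spherical varieties}, Compositio Math. {\bf 151}
(2015), 2145--2159; arXiv:1310.6390.

\bibitem{Ko} T. Kobayashi, {\it A program for branching problems in the
representation theory of real reductive groups}, arXiv:1509.08861.

\bibitem{KSS} B. Kr\"otz, E. Sayag and H. Schlichtkrull, {\it Decay of matrix
coefficients on reductive homogeneous spaces of spherical type}, Math. Z.
{\bf 278} (2014), 229--249; arXiv:1211.2943.

\bibitem{Mostow} G. D. Mostow, {\it Some new decomposition theorems for
semi-simple groups}, Mem. Amer. Math. Soc. {\bf 14} (1955), 31--54.

\bibitem{PV} V. L. Popov and E. B. Vinberg, {\it Invariant theory},
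Encyclopaedia Math. Sci. {\bf 55}, Springer, 1994.

\bibitem{Sasaki} A. Sasaki, {\it A Cartan decomposition for non-symmetric
reductive spherical pairs of rank-one type and its application to visible
actions}, arXiv:1807.11664.

\bibitem{Tanaka} Y. Tanaka, {\it A Cartan decomposition for a reductive real
spherical homogeneous space}, Kyoto J. Math. {\bf 62} (2022), 95--102.

\end{thebibliography}
\end{document}
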